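# Smith theory for homotopy fixed points without the T-functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite $p$-group act on a $p$-completed sphere $X$. Okay and Yalçın used Lannes' theory to prove that the homotopy fixed points of some completed iterated join of $X$ form a $p$-completed sphere. We give a short elementary proof, which also shows that no join is needed. The main step is a localization theorem for homotopy fixed points, proved with the Serre spectral sequence. The Borel–Smith conditions and the non-existence of $p$-effective Euler classes for $\mathrm{Qd}(p)$ follow.

## 1. Introduction

Fix a prime $p$. Cohomology has coefficients in $\mathbb F_p$. Spaces are simplicial sets, and a topological space is replaced by its singular complex. For a finite group $G$ acting on a Kan complex $X$, write
$$X^{hG}=\operatorname{Map}_G(EG,X),\qquad H_G^*(X)=H^*(EG\times_GX).$$
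A *$p$-sphere of dimension $n\ge -1$* is a Kan complex homotopy equivalent to the Bousfield–Kan completion $(S^n)^\wedge_p$, where $S^{-1}=\emptyset$.

**Theorem A.** *If a finite $p$-group $P$ acts on a $p$-sphere $X$ of dimension $n$, then $X^{hP}$ is a $p$-sphere of dimension at most $n$.*

If a finite group $G$ acts on a $p$-sphere $X$, we can therefore put $d(H)=1+\dim X^{hH}\ge 0$ for each $p$-subgroup $H$. This function is constant on conjugacy classes.

**Theorem B.** *The function $d$ satisfies the Borel–Smith conditions. That is, for $p$-subgroups $H\trianglelefteq K$:*

1. *If $K/H\cong(\mathbb Z/p)^2$ and $H_0,\dots,H_p$ are the subgroups strictly between $H$ and $K$, then $d(H)-d(K)=\sum_i\bigl(d(H_i)-d(K)\bigr)$.*
2. *If $p$ is odd and $|K/H|=p$, then $d(H)-d(K)$ is even.*
3. *If $p=2$ and $L/H\le K/H$ has order $2$, then $d(H)-d(L)$ is even when $K/H\cong\mathbb Z/4$, and divisible by $4$ when $K/H$ is generalized quaternion.*

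A cohomology class of a finite group is *$p$-effective* if its restriction to every elementary abelian $p$-subgroup of maximal rank is non-nilpotent. Let $\mathrm{Qd}(p)=(\mathbb Z/p)^2\rtimes \mathrm{SL}_2(\mathbb F_p)$.

**Theorem C.** *Let $p$ be odd. Every fibration over $B\mathrm{Qd}(p)$ whose fibre is a nonempty $p$-sphere has a section over $BW$ for some subgroup $W\cong(\mathbb Z/p)^2$. In particular, it has no $p$-effective Euler class.*

### Previous results

The main result of Okay and Yalçın [OY, Theorem 1.1] says that $(X[m])^{hP}$ is a $p$-sphere for some $m$, where $X[m]$ is the $p$-completed $m$-fold join of $X$. They also prove the Borel–Smith conditions for a suitable $X[m]$. From these they deduce the last sentence of Theorem C [OY, Theorem 1.2], extending Ünlü's theorem for finite complexes [Ü]. Their introduction credits earlier announcements to Assadi, Grodal–Smith and Adem–Grodal. Their theorem on free actions on $S^n\times S^n$ is independent of these results and is not treated here.

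The proof in [OY] uses Lannes' functors $T$ and $\mathrm{Fix}$, two of his theorems comparing $T$ with mapping spaces [La], and the Dwyer–Wilkerson description of $T$ by localization [DW]. One of the comparison theorems does not apply when the expected fixed sphere is a circle. Joins are introduced to avoid that case, and must then be shown compatible with $\mathrm{Fix}$, completion and homotopy fixed points. The application to $\mathrm{Qd}(p)$ also uses the realization of Borel–Smith functions by representations.

### What is new

Since $X[1]\simeq X$, Theorem A is the theorem of Okay and Yalçın with $m=1$. Our contribution is the proof. It uses no $T$-functor, no unstable modules, and no form of the Sullivan or Segal conjecture. It also needs no joins of $X$ and no realization theorem. Beyond textbook topology, it uses only the description of $p$-completion by towers, recalled in §2.

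The idea is as follows. For $V=\mathbb Z/p$ we want a localization theorem for the inclusion
$$X^{hV}=\operatorname{Map}_V(EV,X)\subset \operatorname{Map}(EV,X)\simeq X.$$
If $EV$ is replaced by a single free orbit, this inclusion becomes the diagonal $X\subset X^p$, and *the given action on $X$ drops out*. We may then replace $X$ by the finite complex $S^n$ and apply Borel's classical localization theorem. The Serre spectral sequence extends the result over $EV$, one orbit of simplices at a time.

The resulting statement, Theorem 2, can also be extracted from the $T$-functor results of [DW, La, Mo]. To our knowledge its elementary proof is new. Using towers of $p$-finite spaces to avoid convergence problems is a standard device, developed in this setting by Morel [Mo]. The Euler class argument for Theorem B is the classical one [tD, Chapter III], also used in [OY].

## 2. Standard facts

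For a tower $Y_\bullet=(Y_1\leftarrow Y_2\leftarrow\cdots)$ write $H^*(Y_\bullet)=\operatorname{colim}_sH^*(Y_s)$. We use the same notation for pairs and for Borel cohomology. An equivariant map $Z\to Y_\bullet$ that induces an isomorphism on $H^*$ also induces one on $H^*_G$, by the Serre spectral sequence of the Borel construction.

A Kan complex is *$p$-finite* if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite $p$-groups.

**(F1)** Homotopy pullbacks of $p$-finite spaces are $p$-finite, and so are their Borel constructions by finite $p$-groups. This follows from the exact homotopy sequences. By Serre's finiteness theorem, a $p$-finite space has finite-dimensional cohomology in each degree.

**(F2)** If $G$ acts on a $p$-sphere $X$, there is an equivariant map $X\to X_\bullet$ to a tower of $p$-finite $G$-spaces that induces
$$H^*(X_\bullet)\cong H^*(X)\qquad\text{and}\qquad X\simeq\operatorname{holim}X_\bullet .$$
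In dimensions $-1$ and $0$, take the constant tower. Otherwise let $X_s$ be the $s$-th Postnikov section of the $s$-th stage of the Bousfield–Kan tower of $X$. Both constructions are functorial. See [BK, Chapter I and III.6] and [Dr]. Recall also that $S^n\to(S^n)^\wedge_p$ is a cohomology isomorphism.

**(F3)** (Nilpotent tower lemma [BK, III.6].) Let $S$ be a connected finite complex and $Y_\bullet$ a tower of connected $p$-finite spaces. If a map $S\to Y_\bullet$ induces $H^*(Y_\bullet)\cong H^*(S)$, then $\operatorname{holim}Y_\bullet\simeq S^\wedge_p$.

For a nontrivial elementary abelian $p$-group $V$, put
$$t=t_V=\prod_{0\ne a\in H^1(BV)}\beta a,$$
where $\beta$ is the Bockstein. This class has even degree, is not nilpotent, and restricts to zero on every proper subgroup.

**(F4)** (Borel's localization theorem [Bo].) If $Z$ is a finite $V$-complex, then a power of $t$ kills $H_V^*(Z,Z^V)$. Indeed, $t$ kills $H_V^*(V/W\times(D^k,S^{k-1}))$ for $W\neq V$, and one inducts on cells.

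**(F5)** (Transitivity.) For $N\trianglelefteq G$, the space $\operatorname{Map}_N(EG,X)$ is a model for $X^{hN}$ with a $G/N$-action, and $(X^{hN})^{h(G/N)}\simeq X^{hG}$. Indeed, the left side is $\operatorname{Map}_G(E(G/N)\times EG,X)$.

## 3. Localization for homotopy fixed points

Let $V$ and $t$ be as above. A module is *$t$-torsion* if each of its elements is killed by some power of $t$. Call a tower of $V$-pairs $(A_\bullet,A'_\bullet)$ **negligible** if $H_V^*(A_\bullet,A'_\bullet)$ is $t$-torsion. Equivalently, the restriction
$$H_V^*(A_\bullet)[t^{-1}]\to H_V^*(A'_\bullet)[t^{-1}]$$
is an isomorphism. So if two of the three pairs formed from $A''_\bullet\subset A'_\bullet\subset A_\bullet$ are negligible, the third is too.

**Lemma 1.** *Let $f\colon B_\bullet\to A_\bullet$ be a map of towers of $p$-finite $V$-spaces, with each $f_s$ a Kan fibration. Put $B'_s=f_s^{-1}(A'_s)$. If $(A_\bullet,A'_\bullet)$ is negligible, then so is $(B_\bullet,B'_\bullet)$.*

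*Proof.* Denote Borel constructions by a bar, and fix $s$. For $u\ge s$ let $(Z_u,Z'_u)$ be the pullback of the fibration $\bar B_s\to\bar A_s$ to the pair $(\bar A_u,\bar A'_u)$. The transition map $(\bar B_u,\bar B'_u)\to(\bar B_s,\bar B'_s)$ factors through $(Z_u,Z'_u)$. Hence $H_V^*(B_s,B'_s)\to H_V^*(B_\bullet,B'_\bullet)$ factors through $H^*(Z_\bullet,Z'_\bullet)$. As $s$ is arbitrary, it suffices to show that this last module is $t$-torsion.

The direct limit of the relative Serre spectral sequences is a first-quadrant spectral sequence of $\mathbb F_p[t]$-modules
$$E_2^{i,j}=\operatorname{colim}_uH^i(\bar A_u,\bar A'_u;\mathcal H^j)\ \Longrightarrow\ H^{i+j}(Z_\bullet,Z'_\bullet),$$
in which $t$ has bidegree $(|t|,0)$. The coefficients are pulled back from a single local system $\mathcal H^j$ on $\bar A_s$, formed by the $j$-th cohomology of the fibres of $f_s$.

By (F1), $\mathcal H^j$ is finite-dimensional, and $\bar A_s$ has finitely many components, whose fundamental groups are finite $p$-groups. The only simple $\mathbb F_p$-representation of a finite $p$-group is the trivial one. So $\mathcal H^j$ has a finite filtration whose quotients are constant $\mathbb F_p$ on one component and zero on the others. Each quotient is a direct summand of the constant system $\mathbb F_p$. The hypothesis and the long exact coefficient sequences now show that every row $E_2^{*,j}$ is $t$-torsion. So is its subquotient $E_\infty^{*,j}$.

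Index the Serre filtration by rows, setting $G_j=\bigoplus_kF^{k-j}H^k(Z_\bullet,Z'_\bullet)$. Then $0=G_{-1}\subset G_0\subset G_1\subset\cdots$ are $\mathbb F_p[t]$-submodules with $G_j/G_{j-1}=E_\infty^{*,j}$. Each $G_j$ is therefore $t$-torsion, and their union is $H^*(Z_\bullet,Z'_\bullet)$. ∎

Let $V$ act on mapping spaces by conjugation, so that the fixed points are the equivariant maps.

**Theorem 2.** *Let $X_\bullet$ be a tower of $p$-finite $V$-spaces. Suppose there is a finite complex $S$, with no action specified, and a map $S\to X_\bullet$ inducing $H^*(X_\bullet)\cong H^*(S)$. Then each $X_s^{hV}$ is $p$-finite, and $(\operatorname{Map}(EV,X_\bullet),X_\bullet^{hV})$ is negligible.*

*Proof.* Use Milnor's model of $EV$. Its vertices are the pairs $(g,i)\in V\times\mathbb N$. Its simplices are the nonempty finite sets of vertices with distinct second coordinates, ordered by that coordinate. The group acts on the first coordinate, so the translates of a closed simplex are pairwise disjoint.

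For finite invariant subcomplexes $L\subset K\subset EV$, let $M(K,L)$ be the tower of spaces of maps $K\to X_s$ that are equivariant on $L$:
$$M(K,L)_s=\operatorname{Map}(K,X_s)\times_{\operatorname{Map}(L,X_s)}\operatorname{Map}_V(L,X_s).$$
Restriction to a subcomplex is a fibration for $\operatorname{Map}(-,X_s)$. Since $V$ acts freely on $EV$, the same holds for $\operatorname{Map}_V(-,X_s)$ and invariant subcomplexes. Thus $M(K,L)_s$ is built from copies of $X_s$ by finitely many homotopy pullbacks, and is a $p$-finite $V$-space.

We claim that
$$(M(K,\emptyset),M(K,L))\ \text{ is negligible for all } L\subset K.\tag{$*$}$$

*Step 1: $K=L$ is the orbit of one closed simplex.* Restriction to the orbit of a vertex is an equivalence on both members of the pair, so we may take $K=L=V$. The map
$$f\longmapsto\bigl(g^{-1}f(g)\bigr)_{g\in V}$$
identifies $\operatorname{Map}(V,X_s)$ with $\prod_VX_s$, where $V$ now acts only by permuting the factors. It identifies the equivariant maps with the diagonal $\Delta$.

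The map $S\to X_\bullet$ therefore gives an *equivariant* map
$$\Bigl(\prod\nolimits_VS,\ \Delta\Bigr)\longrightarrow\Bigl(\prod\nolimits_VX_\bullet,\ \Delta\Bigr).$$
By the Künneth theorem it induces an isomorphism on $H^*$, and hence on $H^*_V$. The source is a finite $V$-complex together with its fixed set, so (F4) gives $(*)$.

*Step 2: the general case of $(*)$.* We induct on the number of simplices of $L$, for all $K$ at once. The case $L=\emptyset$ is trivial. Otherwise choose a maximal simplex $\sigma$ of $L$, and put $D=V\cdot\sigma$ and $\partial D=V\cdot\partial\sigma$. Write $L=L_0\cup D$ with $L_0\cap D=\partial D$. Both $L_0$ and $\partial D$ have fewer simplices than $L$.

Apply Step 1 and the induction hypothesis to
$$M(D,D)\subset M(D,\partial D)\subset M(D,\emptyset).$$
We find that $(M(D,\partial D),M(D,D))$ is negligible. Now consider the restrictions
$$M(K,L_0)\to M(L,L_0)\to M(D,\partial D).$$
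At each level they are fibrations, being pullbacks of $\operatorname{Map}(K,X_s)\to\operatorname{Map}(L,X_s)$ and of $\operatorname{Map}_V(L_0,X_s)\to\operatorname{Map}_V(\partial D,X_s)$ respectively. The preimage of $M(D,D)$ under the composite is $M(K,L)$. By Lemma 1, $(M(K,L_0),M(K,L))$ is negligible. By induction so is $(M(K,\emptyset),M(K,L_0))$, and $(*)$ follows.

*Step 3: passage to $EV$.* Let $E_N\subset EV$ be the subcomplex spanned by the vertices with $0\le i\le N$. It is finite and $(N-1)$-connected. Fix $s$. The homotopy groups of $X_s$ vanish in high degrees, so by obstruction theory the restrictions
$$\operatorname{Map}(EV,X_s)\to M(E_N,\emptyset)_s,\qquad X_s^{hV}\to M(E_N,E_N)_s$$
are equivalences for large $N$. Fix such an $N$. Then $X_s^{hV}$ is $p$-finite, and every class in $H_V^*(\operatorname{Map}(EV,X_s),X_s^{hV})$ comes from level $s$ of the negligible tower $(M(E_N,\emptyset),M(E_N,E_N))$. Restriction to $E_N$ is a map of towers, so this class becomes $t$-torsion in the direct limit. ∎

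## 4. Proof of Theorem A

We first recognize a $p$-sphere from the cohomology of a tower. Circles need no special treatment.

**Lemma 3.** *Let $Y_\bullet$ be a tower of $p$-finite spaces with $H^*(Y_\bullet)\cong H^*(S^r)$ as graded vector spaces, where $r\ge0$. Then $Y=\operatorname{holim}Y_\bullet$ is a $p$-sphere of dimension $r$, and $H^*(Y_\bullet)\to H^*(Y)$ is an isomorphism.*

*Proof.* We may assume that $Y_\bullet$ is a tower of fibrations with limit $Y$. All homotopy groups of the $Y_s$ are finite, so the $\lim^1$ terms vanish and $\pi_iY=\lim_s\pi_iY_s$ for $i\ge 0$.

The ring $H^0(Y_\bullet)$ consists of the continuous $\mathbb F_p$-valued functions on the profinite set $\pi_0Y$. So $Y$ has two components if $r=0$, and one otherwise. By finiteness, a component of $Y_s$ that is missed by $Y$ is missed by some $Y_u$. Deleting all such components changes neither $Y$ nor $H^*(Y_\bullet)$.

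If $r=0$, we are left, for large $s$, with two towers of connected spaces, each having the cohomology of a point. Both limits are contractible by (F3), and we are done.

If $r\ge1$, the $Y_s$ are now connected, and we base them at the images of a point of $Y$. After dropping initial terms, choose compatible classes $\alpha_s\in H^r(Y_s)$ representing a generator of $H^r(Y_\bullet)$. We claim that each finite set
$$T_s=\{a\in\pi_rY_s: a^*\alpha_s\ne0\}$$
is nonempty.

Let $Z\to Y_s$ be the $(r-1)$-connected cover. It is obtained from $Y_s$ by finitely often taking the homotopy fibre of a map to some $K(\mathbb F_p,i)$ with $0<i<r$. Each step replaces the lowest nontrivial homotopy group by a normal subgroup of index $p$. Since $H^i(Y_\bullet)=0$ for these $i$, each successive obstruction to lifting $Y_u\to Y_s$ vanishes after increasing $u$. So for large $u$ this map factors through $Z$ up to homotopy. As $\alpha_u\ne0$, the class $\alpha_s$ is nonzero on $Z$. The Hurewicz theorem proves the claim.

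A tower of nonempty finite sets has nonempty limit. An element of $\lim T_s\subset\pi_rY$ is a map $S^r\to Y$ for which the composite
$$H^*(Y_\bullet)\to H^*(Y)\to H^*(S^r)$$
is an isomorphism. By (F3), $Y\simeq(S^r)^\wedge_p$. All three vector spaces are then two-dimensional, so the first map is an isomorphism. ∎

**Proposition 4.** *Let a nontrivial elementary abelian $p$-group $V$ act on a $p$-sphere $X$ of dimension $n$. Then $X^{hV}$ is a $p$-sphere of dimension at most $n$. Moreover, the restriction*
$$H^*_V(X)\cong H_V^*(\operatorname{Map}(EV,X))\to H^*_V(X^{hV})$$
*becomes an isomorphism after inverting $t_V$.*

*Proof.* Take $X_\bullet$ as in (F2) and put $Y_s=X_s^{hV}$. Homotopy limits commute, so $X^{hV}\simeq\operatorname{holim}Y_\bullet$. Apply Theorem 2 to $S^n\to X\to X_\bullet$. It shows that the $Y_s$ are $p$-finite and that
$$\rho\colon H_V^*(X)\cong H_V^*(\operatorname{Map}(EV,X_\bullet))\longrightarrow H_V^*(Y_\bullet)=H^*(BV)\otimes H^*(Y_\bullet)$$
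becomes an isomorphism after inverting $t$.

If $X^{hV}$ is empty, then so is some $Y_s$, because the sets $\pi_0Y_s$ are finite. Both assertions follow.

Otherwise $EV\times_VX\to BV$ has a section. This fibration is $\mathbb F_p$-orientable because $V$ is a $p$-group. By the Gysin sequence, $H_V^*(X)$ is free over $H^*(BV)$ on two generators, of degrees $0$ and $n$. The ring $H^*(BV)[t^{-1}]$ maps to a field, so we may compare ranks of free modules over it. We conclude that $H^*(Y_\bullet)$ has total dimension $2$.

Since $H^*(Y_\bullet)$ contains the unit, it is additively $H^*(S^r)$ for some $r\geq 0$. The image of $\rho$ lies in $H^*(BV)\otimes H^{\le n}(Y_\bullet)$, so $r\le n$. Lemma 3 now gives both assertions. ∎

*Proof of Theorem A.* Induct on $|P|$, the trivial group being clear. Choose a central subgroup $C$ of order $p$. By Proposition 4, $X^{hC}$ is a $p$-sphere of dimension at most $n$. By (F5) and induction, so is $X^{hP}\simeq(X^{hC})^{h(P/C)}$. ∎

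**Remark.** For trivial actions, Theorem A contains Miller's theorem [Mi] for $p$-completed spheres. No such result is needed as input because Theorem 2 itself yields the Sullivan conjecture for $C=\mathbb Z/p$, in the form proved in [Ca, La].

Indeed, let $X$ be a finite $C$-complex. Form the Postnikov sections of its Bousfield–Kan tower as in (F2), componentwise. In
$$H_C^*(X)\to H^*(BC)\otimes H^*(X_\bullet^{hC})\to H^*(BC)\otimes H^*(X^C),$$
the first map and the composite are isomorphisms after inverting $t$, by Theorem 2 and (F4). Hence $H^*(X_\bullet^{hC})\cong H^*(X^C)$. Applying (F3) componentwise gives $(X^\wedge_p)^{hC}\simeq(X^C)^\wedge_p$. Other short approaches to forms of the Sullivan conjecture use unstable modules [St] or the Segal conjecture [BS].

## 5. The Borel–Smith conditions and Qd(p)

*Proof of Theorem B.* By Theorem A and (F5), we may replace $X$ by the $K/H$-space $X^{hH}$, and so assume $H=1$. Next replace $X$ by $\operatorname{Map}(EK,X)$. Then $X^N\to X^{hN}$ is an equivalence for every $N\le K$.

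For $N\trianglelefteq K$, the module $H_K^*(\operatorname{Cone}X^N,X^N)$ is free over $H^*(BK)$ on a Thom class $U_N$ of degree $d(N)$. Here the cone on the empty set is a point. For normal subgroups $N\le N'$, the class $U_N$ restricts to $e_{N,N'}U_{N'}$, where
$$e_{N,N'}\in H^{d(N)-d(N')}(BK).$$
These classes have three properties.

- We have $e_{1,N'}=e_{1,N}\,e_{N,N'}$.
- The class $e_{N,N'}$ is inflated from $K/N$, because $N$ acts trivially on $X^N$.
- If $N\neq1$ is elementary abelian, the restriction of $e_{1,N}$ to $N$ divides a power of $t_N$. In particular it is not nilpotent.

The last property holds because, by Proposition 4 and the five lemma, this restriction becomes a unit when $t_N$ is inverted.

(1) Work in the polynomial ring $H^*(BK)/\text{nilpotents}=\mathbb F_p[x,y]$. For each subgroup $C$ of order $p$, let $\ell_C$ be a nonzero linear form that restricts to zero on $C$. Up to a scalar, $t_K$ is a product of powers of the $\ell_C$. Hence
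$$e_{1,K}=c\prod_C\ell_C^{\,a_C},\qquad c\in\mathbb F_p^\times.$$
In the factorization $e_{1,K}=e_{1,C}\,e_{C,K}$, the first factor is not divisible by $\ell_C$, since it is not nilpotent on $C$. The second is inflated from $K/C$, so it is a scalar times a power of $\ell_C$. Thus $e_{C,K}$ is a nonzero scalar times $\ell_C^{\,a_C}$. It follows that $\deg e_{1,K}=\sum_C\deg e_{C,K}$, which is the required formula.

(2) The class $e_{1,K}$ is not nilpotent. Since $p$ is odd, its degree is even.

(3) The subgroup $L$ is central, and $e_{1,L}$ is not nilpotent. Homogeneous non-nilpotent classes have even degree for $\mathbb Z/4$, and degree divisible by $4$ for a generalized quaternion group. ∎

*Proof of Theorem C.* Let $G=\mathrm{Qd}(p)$, and let $X$ be the pullback of the fibration to $EG$. This is a nonempty $p$-sphere with a $G$-action, and $X^{hW}$ is equivalent to the space of sections over $BW$.

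Formula (1) of Theorem B can be written $\sum_i d(H_i)=d(H)+p\,d(K)$. Since $d\geq 0$, we obtain:

> If $K/H\cong(\mathbb Z/p)^2$ and $d(H)>0$, then $d(H_i)>0$ for some $H<H_i<K$.

Let $N=(\mathbb Z/p)^2$ be the normal subgroup in the definition of $G$. Since $d(1)>0$, some subgroup of order $p$ in $N$ has $d>0$. The group $\mathrm{SL}_2(\mathbb F_p)$ permutes these subgroups transitively, so they all have $d>0$.

A Sylow $p$-subgroup $P$ of $G$ is the Heisenberg group of order $p^3$. Its centre $Z$ has order $p$ and lies in $N$, so $d(Z)>0$. As $P/Z\cong(\mathbb Z/p)^2$, there is a subgroup $Z<W<P$ with $d(W)>0$.

Since $p$ is odd, $P$ has exponent $p$, and so $W\cong(\mathbb Z/p)^2$. This is the maximal rank, because $P$ is nonabelian. Finally, $d(W)>0$ means that the fibration has a section over $BW$, so its Euler class vanishes there. ∎
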